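\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}
\title{Asymptotically Optimal Curves of Prescribed Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a finite field of square order $q$, a curve of large genus $g$ has at most $(\sqrt q-1+o(1))g$ rational points. It is an open question whether this bound is attained in every genus. We prove that it is attained in every genus $g\equiv1\bmod n!$ as soon as $n\ge(\log\log g)^{2+\epsilon}$. In particular, it is attained within distance $\exp((\log\log g)^{2+o(1)})$ of every $g$. The curves are quotients of Shimura curves by elementary abelian $2$-groups of automorphisms. The proof rests on a method for prescribing the ramification of such a quotient exactly.\\
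keywords: Drinfeld--Vl\u adu\c t bound, Shimura curve, automorphism, ramification.\\
MSC: 11G20, 11G18, 14H37.
\end{abstract}

\section{Introduction}

This paper gives a construction of automorphism groups of Shimura curves whose total number of fixed points is a prescribed integer. We use it to produce curves of prescribed genus with asymptotically the largest possible number of rational points.

The motivation comes from maximal curves. Once the automorphism group of a maximal curve is known, as it is for the generalized Giulietti--Korchm\'aros curves by work of Guralnick, Malmskog, and Pries \cite{GMP}, its quotients supply maximal curves of new genera. Over a fixed field, however, maximal curves have bounded genus \cite{Ih}. We study the corresponding problem in large genus.

Let $q$ be an even power of a prime $p$, and let $N_q(g)$ be the largest number of $\F_q$-points on a smooth projective geometrically connected curve of genus $g$. Drinfeld and Vl\u adu\c t \cite{DV} proved that $N_q(g)\le(\sqrt q-1+o(1))g$. Modular and Shimura curves attain this bound along certain sequences of genera \cite{Ih,TVZ}. For example, when $q=p^2$, the curves $X_0(N)$ of prime level give such genera with gaps $O(g^{0.525})$. The genera of the curves $X_0(N)$ have density zero \cite{CWZ}.

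Serre asked what happens when $g$ runs through all integers. Elkies, Howe, Kresch, Poonen, Wetherell, and Zieve \cite{EHK} proved that $\liminf N_q(g)/g\ge(\frac12-o(1))(\sqrt q-1)$ as $q\to\infty$. They raised the possibility that the lower limit equals $\sqrt q-1$; see also \cite[Section 6]{Ab}. Our result is the following.

\begin{theorem}\label{Tmain}
For every square prime power $q$ there is a constant $C_q$ with the following property. If $g$ is sufficiently large and $g\equiv1\bmod n!$ for some $n\ge C_q(\log\log g)^2\log\log\log g$, then
\[N_q(g)\ge(\sqrt q-1)(g-1).\]
\end{theorem}

Thus, as $n\to\infty$, the formula $N_q(g)\sim(\sqrt q-1)g$ holds for all terms of the progression $1+n!,\ 1+2\,n!,\dots$ up to $\exp\exp(n^{1/2-\epsilon})$. Also, every interval $[x,x+\exp((\log\log x)^{2+\epsilon})]$ with $x$ large contains a genus to which the theorem applies. The theorem does not settle the question of \cite{EHK} completely, since our construction always forces $g-1$ to be divisible by a growing power of $2$.

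The proof is organized as follows. By the Riemann--Hurwitz formula, the genus of a quotient of a Shimura curve is a covolume minus a linear combination of class numbers. The covolume is essentially a product of shifted primes, and Proposition \ref{Pvol} places it within about $g^{0.49}$ of any target. The class numbers are as large as $g^{1/2}$, so they can make up the difference, but we know only their approximate sizes. We therefore control their coefficients. Proposition \ref{Pquot} constructs groups for which the coefficients are sums of certain explicit products, and Theorem \ref{Tsum} shows that very short sums of these products take every value needed. Section \ref{Sproof} assembles the proof.

We record the origin of the main tools. Lemma \ref{Lprimes} relies on a theorem of Fouvry and Radziwi\l\l\ \cite{FR} and on a Type II estimate from a recent preprint of OpenAI \cite{OAI}; both are stated in Section \ref{Sinputs}. Small primes in a fixed class to almost all moduli and totients in short intervals are studied in \cite{Ch} and \cite{To}, and Section \ref{Svol} should be viewed as a variant of such results. The removal of denominators in Theorem \ref{Tsum} follows a strategy of Croot and Martin for Egyptian fractions \cite{Cr,Ma}. Its combination with random moduli and bilinear sums is borrowed from work on Erd\H os's problem of writing integers as short sums of divisors.

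\section{Shimura curves and their quotients}

\subsection{Rational points}

Let $\mathbb H$ be the upper half plane.

\begin{theorem}[{Ihara \cite{Ih}; see also \cite[Section 11]{Ca}}]\label{Tih}
Let $F$ be a totally real field with a prime $\mathfrak p$ of norm $\sqrt q$. Let $D$ be a quaternion division algebra over $F$ which is split at $\mathfrak p$ and at exactly one real place. Let $\Gamma\subset D^\times/F^\times$ consist of the elements of totally positive norm in a compact open adelic subgroup $\PGL_2(O_{\mathfrak p})\times U^{\mathfrak p}$. If $\Gamma\backslash\mathbb H$ has genus $g$, then $N_q(g)\ge(\sqrt q-1)(g-1)$.
\end{theorem}

For small $U^{\mathfrak p}$, the curve has good reduction at $\mathfrak p$ with $(\sqrt q-1)(g-1)$ supersingular points. The reduction and these points are defined over $\F_q$ because we have divided by the center. The general case follows by taking a finite quotient.

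\subsection{The quaternion algebra}

\begin{notation}\label{Nfix}
The following data depend only on $q$.
\begin{description}
\item{(i)} A prime $f\ge5$ and a real field $\Q\ne F\subset\Q(\zeta_f)$ with a prime $\mathfrak p$ of norm $\sqrt q$. If $q=p^2$, take $F=\Q(\sqrt f)$ with $f\equiv1\bmod 8p$. Otherwise take $F=\Q(\zeta_f)^+$, where $f$ is a primitive prime divisor of $q-1$, or $f=7$ if $q=64$.
\item{(ii)} A set $\mathcal R$ of degree one primes of $F$, one in each ray class modulo $24\infty$, with distinct norms prime to $6pf$.
\item{(iii)} The integer $s\in\{10^4,10^4+1\}$ for which $[F:\Q]+|\mathcal R|+s$ is even.
\item{(iv)} The smallest prime $t_0\ne p$, and a large prime $t_*\equiv-1\bmod24$.
\item{(v)} Distinct large primes $t_{\mathfrak r}$ $(\mathfrak r\in\mathcal R)$, $t_1,\dots,t_s$, $\tau_1,\dots,\tau_5$, called \emph{tags}. They are inert in $F$, congruent to $1\bmod 24t_*$, and squares modulo one another. The only tag which is not a square modulo $\mathfrak r$ is $t_{\mathfrak r}$. Such primes exist by Dirichlet's theorem.
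\end{description}
\end{notation}

Call a tuple of large primes $P_0,\dots,P_s\equiv1\bmod f$ \emph{admissible} if, for each $i$, we have $(t_i/P_i)=-1$ and $P_i\equiv1$ modulo every tag other than $t_i$. Given such a tuple, choose primes $\mathfrak P_i\mid P_i$ of $F$. Let $D$ be ramified exactly at the $\mathfrak P_i$, at $\mathcal R$, and at all real places but one. Let $\mathcal O\subset D$ be an Eichler order whose level is the product of $t_0$, $t_*$, and all the tags.

Let $\Gamma^*\subset D^\times/F^\times$ be the group of elements of totally positive norm which normalize $\mathcal O$. The reduced norm induces $\mathrm{nrd}:\Gamma^*\to F^\times/F^{\times2}$, with finite image and with kernel $\Gamma^1=\mathcal O^1/\pm1$. By the covolume formula \cite[Chapter 39]{Vo}, the area of $\Gamma^1\backslash\mathbb H$ is $2\pi\mu\prod_{i=0}^s(P_i-1)$, where $\mu\in\Q$ depends only on $q$.

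\subsection{Involutions}

For $J\subset\{0,\dots,s\}$, put $P_J=\prod_{i\in J}P_i$.

\begin{lemma}\label{Llabel}
For each $J$ there is a totally positive $d_J\in O_F$ such that the following holds whenever $d=d_J\tau_1^{\epsilon_1}\cdots\tau_5^{\epsilon_5}$ with $\epsilon_i\in\{0,1\}$. The involutions in $\Gamma^*$ of reduced norm $d$ form $h(d)\ge1$ conjugacy classes under $\Gamma^1$, and their centralizers in $\Gamma^1$ are trivial. If $J\ne\emptyset$, then
\[h(d)=P_J^{1/2}(\log P_J)^{O(1)}.\]
If $J=\emptyset$, then $h(d)=O(1)$, and $d_J$ is a rational integer dividing the level and prime to $\tau_1\cdots\tau_5$.
\end{lemma}

We call these elements $d$ the \emph{labels} of $J$.

\begin{proof}
If $J=\emptyset$, put $\delta=1$. Otherwise choose $\mathfrak r\in\mathcal R$ so that $\mathfrak r\prod_{i\in J}\mathfrak P_i$ has a totally positive generator $\delta\equiv1\bmod24$. Each finite prime ramified in $D$ has a \emph{partner}, namely $t_i$ for $\mathfrak P_i$ and $t_{\mathfrak r}$ for $\mathfrak r$. Multiply $t_*\delta$ by the partners of the primes dividing $\delta$. Then treat the remaining ramified primes in turn, beginning with $\mathfrak P_0$ if it remains. At each one, multiply by its partner if necessary, so that minus the product is a nonsquare there. Later steps, and multiplication by the $\tau_i$, do not disturb earlier steps. This defines $d_J$.

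No prime ramified in $D$ splits in $F'=F(\sqrt{-d})$. We claim that every prime dividing the level but not $d$ does split. Above $t_0$, this holds because then $-d\equiv1\bmod24$. If a tag $t$ does not divide $d$, then by quadratic reciprocity $-1$ and every prime factor of $\mathrm N_{F/\Q}(d)$ are squares modulo $t$. Since $t$ is inert, $-d$ is a square in $O_F/t$.

The ideal $(d)$ is squarefree and divides the reduced discriminant of $\mathcal O$. A local check shows that an element $\gamma\in D$ with $\gamma^2=-d$ normalizes $\mathcal O$ if and only if it lies in $\mathcal O$. So, up to a bounded factor, $h(d)$ counts classes of embeddings of $O_F[\sqrt{-d}]$, an order of conductor dividing $2$. Eichler's formula \cite[Chapters 30--31]{Vo} gives $h(d)\asymp h_{F'}$; there is no selectivity, since $F'/F$ is ramified above $t_*$. For the same reason $F'$ has no roots of unity besides $\pm1$, so the centralizers are trivial.

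If $J=\emptyset$, there are boundedly many possibilities for $F'$. If $i\in J$, then $F'/F$ is ramified at exactly one prime above $P_i$. Hence $F'/\Q$ is not Galois, and every quadratic subfield of $F'$ lies in the fixed field $F$. By Stark \cite[Lemmas 4 and 8]{St}, an exceptional zero of $\zeta_{F'}$ must come from a quadratic subfield, so the residue of $\zeta_{F'}$ at $1$ is $\gg1/\log P_J$. It is also $\ll(\log P_J)^{O(1)}$. The discriminant is $\asymp P_J$ and the regulator is $\asymp1$, so the class number formula completes the proof.
\end{proof}

\subsection{The curve $\cY$ and its automorphisms}\label{Saux}

We add level structure at distinct \emph{auxiliary} primes $\ell\equiv1\bmod4f$, which are larger than $p$ and the primes of Notation \ref{Nfix} and different from the $P_i$. Fix a prime of $F$ above each $\ell$. It gives a reduction map $\Gamma^*\to\PGL_2(\F_\ell)$ and a quadratic residue symbol $\chi_\ell$. There are three kinds of auxiliary primes. Each comes with groups $H_\ell\subset\PSL_2(\F_\ell)$ and $N_\ell\subset\PGL_2(\F_\ell)$ such that $N_\ell/H_\ell\cong\F_2^2$.
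\begin{description}
\item{(i)} A set $\cS$ of \emph{digit primes}. Here $N_\ell$ is the normalizer of the diagonal torus $T$, and $H_\ell=T\cap\PSL_2(\F_\ell)$. A coset is determined by its determinant modulo squares and by its class $y_\ell\in N_\ell/T=\F_2$.
\item{(ii)} A set of $3A$ \emph{gates}, with $A\ge1$. Here $H_\ell=1$ and $N_\ell$ is a Klein four-group in $\PSL_2(\F_\ell)$.
\item{(iii)} One prime $\lambda$. Here $H_\lambda\subset T$ has odd order $\kappa$, and $N_\lambda$ is generated by $H_\lambda$, by $\iota=\mathrm{diag}(1,-1)$, and by an antidiagonal matrix $\iota'$ of nonsquare determinant.
\end{description}

By strong approximation, $\Gamma^1$ surjects onto $\prod\PSL_2(\F_\ell)$. Let $\Gamma'$ be the inverse image of $\prod H_\ell$. It is torsion-free because it reduces trivially at a gate. The curve $\cY=\Gamma'\backslash\mathbb H$ satisfies
\begin{equation}\label{EgY}
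2g_\cY-2=\mu\prod_{i=0}^s(P_i-1)\prod_\ell[\PSL_2(\F_\ell):H_\ell].
\end{equation}
Let $\mathcal A$ be the group of tuples $e=(d,(e_\ell))$ in $\mathrm{nrd}(\Gamma^*)\times\prod N_\ell/H_\ell$ such that $\chi_\ell(\det e_\ell)=\chi_\ell(d)$ for all $\ell$. By the same surjectivity, each $e$ corresponds to exactly one coset of $\Gamma'$ in $\Gamma^*$. In this way $\mathcal A\subset\mathrm{Aut}(\cY)$. All the groups involved are defined by congruence conditions away from $\mathfrak p$, so Theorem \ref{Tih} applies to $\cY/E$ for every subgroup $E\subset\mathcal A$.

\begin{lemma}\label{Lfix}
Let $1\ne e=(d,(e_\ell))\in\mathcal A$. If $e_\ell$ is trivial at some gate, then $e$ has no fixed point on $\cY$. Otherwise, if $d$ is a label, then $e$ has $h(d)\prod_\ell c_\ell$ fixed points, where:
\begin{description}
\item{(i)} at a digit prime, $c_\ell=1+\chi_\ell(d)$ if $y_\ell=0$, and $c_\ell=\ell-\chi_\ell(d)$ if $y_\ell=1$;
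\item{(ii)} at a gate, $c_\ell=\ell-1$;
\item{(iii)} $c_\lambda=(\lambda-1)/\kappa$ if $e_\lambda=\iota H_\lambda$, and $c_\lambda=\lambda+1$ if $e_\lambda=\iota'H_\lambda$.
\end{description}
\end{lemma}

\begin{proof}
Since $\Gamma'$ is torsion-free, the fixed points correspond to the $\Gamma'$-classes of involutions in the coset $e$. An involution has trace zero, so it reduces to an involution at every $\ell$. This proves the first claim.

Let $\gamma$ be an involution of norm $d$. By Lemma \ref{Llabel}, the $\Gamma'$-classes in its $\Gamma^1$-class are indexed by $\Gamma^1/\Gamma'=\prod\PSL_2(\F_\ell)/H_\ell$. The involutions of $\PGL_2(\F_\ell)$ with determinant class $d$ form one $\PSL_2(\F_\ell)$-class, with centralizer of order $\ell-\chi_\ell(d)$. Hence the number of these $\Gamma'$-classes lying in $e$ is
\[\prod_\ell\frac{\ell-\chi_\ell(d)}{|H_\ell|}\cdot\#\{\text{involutions in the coset }e_\ell\}.\]
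The factors have the stated values.
\end{proof}

\subsection{Quotients of $\cY$}

For a digit prime, put $b_\ell=(\ell+1)/2$ and $\rho_\ell=(b_\ell-2)/b_\ell$. For $S\subset\cS$, put
\[b_S=\prod_{\ell\in S}b_\ell,\qquad\rho_S=\prod_{\ell\in S}\rho_\ell,\qquad w(S)=\frac{1+\rho_S}2.\]
Since $b_\ell$ is odd, $w(S)\in b_S^{-1}\Z$. Also $0<w(S)\le1=w(\emptyset)$. Let $\Pi$ be the product of $\ell-1$ over the gates. For a label $d$, put $u(d)=h(d)(\lambda-1)/\kappa$ if $\chi_\lambda(d)=1$, and $u(d)=h(d)(\lambda+1)$ otherwise.

A \emph{term} is an integer of the form $2^iu(d)\,b_\cS\,w(S)$, where $0\le i\le A$ and $d$ is a label which is a square at every gate and at every prime of $S$.

\begin{proposition}\label{Pquot}
If $R>0$ is a sum of at most $A$ terms, then there is a subgroup $E\subset\mathcal A$ such that
\[2^{2A}(2g_{\cY/E}-2)=2^{-|\cS|}(2g_\cY-2)-\Pi R.\]
\end{proposition}

\begin{proof}
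Let the terms be given by $(i_j,d_j,S_j)$ for $j\le A'$. For $A'<j\le A$, put $i_j=0$ and $d_j=d_1$. Let $E=\F_2^A\times\F_2^A\times\F_2^\cS$, with coordinates $(\xi,z,y)$. Write $\sigma_j=\xi_1+\dots+\xi_j$ and $\sigma=\sigma_A$.

We define a homomorphism $E\to\mathcal A$. The norm of $(\xi,z,y)$ is $\prod d_j^{\xi_j}$. At a digit prime, take the coset with this determinant and with class $y_\ell$. At $\lambda$, take $\prod\iota_j^{\xi_j}$, where $\iota_j=\iota$ if $\chi_\lambda(d_j)=1$ and $\iota_j=\iota'$ otherwise. At the $3A$ gates, take the following elements of $\F_2^2$:
\begin{description}
\item{(a)} $(\sigma,0)$, and $(\sigma+\sigma_j,\ \sigma_{j+1})$ for $1\le j<A$;
\item{(b)} $\bigl(\sum_{j:\,i_j\ge k}\xi_j,\ \sigma+z_k\bigr)$ for $1\le k\le A$;
\item{(c)} $\bigl(\sigma+\xi_j,\ \sigma+\sum_{\ell\in S_j}(\sigma+y_\ell)\bigr)$ for $j\le A'$, and $(\sigma+\xi_j,0)$ for $A'<j\le A$.
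\end{description}
The map is injective, because (a) determines $\xi$, (b) then determines $z$, and the digit primes determine $y$.

The vectors in (a) are all nonzero exactly when $\sigma=1$ and the sequence $\sigma_j$ never passes from $1$ to $0$. This means that exactly one coordinate $\xi_j$ equals $1$. Suppose this is so. The vectors in (b) are all nonzero exactly when $z_k=0$ for all $k>i_j$, which leaves $2^{i_j}$ values of $z$. Those in (c) are all nonzero exactly when $j\le A'$ and $y_\ell=0$ for an even number of $\ell\in S_j$. By Lemma \ref{Lfix}(i), the sum of $\prod_{\ell\in\cS}c_\ell$ over these $y$ is
\[\frac12\Bigl(\prod_{\ell\in S_j}(\ell+1)+\prod_{\ell\in S_j}(\ell-3)\Bigr)\prod_{\ell\in\cS\setminus S_j}(\ell+1)=2^{|\cS|}b_\cS\,w(S_j).\]
So the nontrivial elements of $E$ have $2^{|\cS|}\Pi R$ fixed points in total. Now apply the Riemann--Hurwitz formula and divide by $2^{|\cS|}$.
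\end{proof}

\section{A structural result on short sums}

We now choose the digit primes. They must be chosen before the labels are known, so the result has to hold for every sufficiently large subset of them.

Put $\Lambda=2^{200}$ and $c=1/(80\Lambda^2)$. Let $\nu_1$ be a large power of $2$, and define
\[x_i=\nu_i^{1500}\quad(i=1,2,3),\qquad\nu_{i+1}=\lceil c^{-1}\log2x_i\rceil\quad(i=1,2).\]
Let $\mathcal Q_i$ be the set of primes $\ell\in(x_i,2x_i]$ satisfying three conditions: $(\tau_i/\ell)=-1$; $\ell\equiv1$ modulo $24ft_*$ and modulo every other tag; and $b_\ell$ has no prime factor below $x_i^{1/5}$. The linear sieve and the Bombieri--Vinogradov theorem give $|\mathcal Q_i|\gg x_i/\log^2x_i$; see \cite{FI}.

\begin{theorem}\label{Tsum}
There are sets $\cS_i\subset\mathcal Q_i$ of size $\nu_i$ and an integer $U\asymp(\log\nu_1)^2$ with the following property. Suppose $G\subset\cS_1\cup\cS_2\cup\cS_3$ contains at least half of each $\cS_i$. Then every $t\in b_G^{-1}\Z$ with $t\ge U$ is a sum of at most $U+t$ numbers $w(S)$ with $S\subset G$.
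\end{theorem}

We regard $\cS_i$ as a list of $\nu_i$ primes, and bisect $\cS_1$ repeatedly. By a \emph{pair} $(I,I')$ we mean $(\cS_2,\cS_1)$, or $(\cS_3,\cS_2)$, or the two halves, in either order, of a part of $\cS_1$ of size at least $2\nu_2$.

\begin{lemma}\label{Lsix}
The lists can be chosen so that the $b_\ell$ are pairwise coprime and the following holds for every pair $(I,I')$. If $G$ contains at least half of $I$, and $Q_0\mid b_{I'}$ satisfies $\log Q_0\le c|I|$, then every residue modulo $Q_0$ is a sum of six numbers $\rho_S$ with $S\subset G\cap I$.
\end{lemma}

\begin{proof}
Choose the entries of $\cS_i$ independently and uniformly from $\mathcal Q_i$. The probability that a given integer $d$ divides $b_\ell$ is $O(d^{-1}\log^2x_i)$. Hence, with probability $1-o(1)$, the number $b_\ell$ is prime to $b_{\ell'}(b_{\ell'}-2)$ for any two distinct entries of one list. The same is automatic when $\ell'$ is in a later list. In this case the $\rho_\ell$ with $\ell\in I$ are multiplicatively independent and are units modulo $b_{I'}$.

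Fix a pair with $I'\subset\cS_i$, and write $\nu=\nu_i$ and $x=x_i$. For $1\le k\le|I|$, let $\Delta_k$ be the numerator of
\[\rho_{\ell_1}^{j_1-j_1'}\cdots\rho_{\ell_k}^{j_k-j_k'}-1,\]
where the $\ell_r\in I$ and $j_r,j'_r\in\{0,\dots,\Lambda-1\}$ are independent and uniform. We write $\Pr$ for probability over these choices. If $\Delta\ne0$ is a value of $\Delta_k$, then $\log|\Delta|\le\nu^2$. A divisor of $b_\ell$ has at most five prime factors, all at least $x^{1/5}$. So for a random $\ell\in\mathcal Q_i$,
\[\E\sum_{1<d\mid(b_\ell,\Delta)}d^{0.95}\ll\nu^{10}x^{-0.01}\log^2x\ll\nu^{-4}.\]
The entries of $I'$ are independent of each other and of $I$. Thus the sum of $Q^{0.95}$ over $1<Q\mid(b_{I'},\Delta)$ has mean $O(\nu^{-3})$. For each $i$ there are $O(\nu^2)$ choices of the pair and of $k$. By Markov's inequality, we can fix the lists so that in all cases
\begin{equation}\label{EDelta}
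\Pr(\Delta_k\ne0,\ Q\mid\Delta_k)\le Q^{-0.95}\qquad\text{for all }Q\mid b_{I'}.
\end{equation}

Now let $1<Q\mid Q_0$ and $k=\lceil(\log_2Q)/100\rceil$. Then $k\le|I|/(4\Lambda)$. The probability that at most $k/2$ of the $\ell_r$ are distinct is at most $2^k(k/|I|)^{k/2}\le\Lambda^{-k/2}$. By multiplicative independence,
\[\Pr(\Delta_k=0)\le2\Lambda^{-k/2}\le2/Q.\]
Call a character $\chi$ modulo $Q$ \emph{exceptional} if $|\chi(\rho_\ell)-1|\le1/\Lambda$ for at least $|I|/8$ primes $\ell\in I$. By orthogonality and \eqref{EDelta},
\[\frac1{\varphi(Q)}\sum_\chi\Bigl(\frac1{|I|}\sum_{\ell\in I}\Bigl|\frac1\Lambda\sum_{j=0}^{\Lambda-1}\chi(\rho_\ell)^j\Bigr|^2\Bigr)^k=\Pr(Q\mid\Delta_k)\le3Q^{-0.95}.\]
An exceptional character contributes at least $32^{-k}\ge Q^{-0.05}/32$ to the sum. So the proportion of exceptional characters is $O(Q^{-0.9})$.

Split $G\cap I$ into sets $G_1,G_2$ of size at least $|I|/5$. Let $\pi_r$ be the distribution of $\rho_S\bmod Q$ for a uniformly random subset $S\subset G_r$. Then
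\[\|\pi_r\|_2^2=\frac1{\varphi(Q)}\sum_\chi\prod_{\ell\in G_r}\Bigl|\frac{1+\chi(\rho_\ell)}2\Bigr|^2\ll Q^{-0.9}+\Bigl(1-\frac1{4\Lambda^2}\Bigr)^{|I|/20}\ll Q^{-0.9}.\]
Let $S$ be a uniformly random subset of $G\cap I$, and let $\psi$ be a primitive additive character modulo $Q$. By Cauchy--Schwarz and Parseval,
\[|\E\,\psi(\rho_S)|\le Q^{1/2}\|\pi_1\|_2\|\pi_2\|_2\ll Q^{-0.4}.\]
For a sum of six independent copies of $\rho_S\bmod Q_0$, the nontrivial Fourier coefficients therefore have total size $\ll\sum_{Q\ge x^{1/5}}Q^{-1.4}=o(1)$. Hence every residue occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsum}]
We remove the factors $b_\ell$ from the denominator of $t$. Suppose the current denominator divides $b_{G'}$, where $G'\subset G$. Let $(I,I')$ be a pair such that $G'$ contains at least half of $I$, and let $B\subset G'\cap I'$ satisfy $\log b_B\le c|I|$. For $S\subset G'\cap I$ we have $w(B\cup S)=\frac12+\frac12\rho_B\rho_S$. The number $\frac12\rho_Bb_B$ is a unit modulo $b_B$, by the coprimality arranged in the proof of Lemma \ref{Lsix}. By that lemma, we can subtract six such numbers so that the new denominator divides $b_{G'\setminus B}$. We say that this \emph{removes} $B$.

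Bisect $\cS_1$, and let $I$ be a half in which $G$ has density at least $1/2$. Remove the elements of $G$ in the other half, in $O(\log x_1)$ blocks. Repeat inside $I$ until the remaining part has fewer than $2\nu_2$ elements. This uses $O(\log\nu_1\log x_1)$ summands.

Remove the remaining elements of $G\cap\cS_1$ one at a time, using the pair $(\cS_2,\cS_1)$. Remove those of $G\cap\cS_2$ in the same way, using $(\cS_3,\cS_2)$. This uses $O(\nu_2)$ summands. Finally, each $\ell\in G\cap\cS_3$ is removed by fewer than $b_\ell$ copies of $w(\{\ell\})=1-1/b_\ell$. This uses $(\log\log\nu_1)^{O(1)}$ summands.

For a suitable $U\asymp(\log\nu_1)^2$, we have subtracted at most $U$ numbers in $(0,1]$. What remains is an integer in $[0,t]$, which is a sum of copies of $w(\emptyset)$.
\end{proof}

\section{Covolumes in short intervals}\label{Svol}

\subsection{Background from analytic number theory}\label{Sinputs}

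Let $g$ be large, and put $x=g^{0.48}$, $L=\log x$, and $W=\exp(L^{0.24})$. The letter $\varpi$ denotes a prime, and $V(z)=\prod_{\varpi\le z}(1-1/\varpi)$. An integer is \emph{$z$-rough} if it has no prime factor $\le z$.

Fix $0.1<a_1<\dots<a_K<0.2$. The $i$-th \emph{band} is the set of primes in $[\exp L^{a_i},\exp2L^{a_i}]$. Let $V_i=\log2+o(1)$ be the sum of their reciprocals, and let $\omega_i(h)$ be the number of them dividing $h$. Define the bounded weight
\[\cW(h)=\prod_{i=1}^K2^{1-\omega_i(h)}\omega_i(h)/V_i.\]

\begin{theorem}[{\cite[Section 3, one-sided marked Type II estimate]{OAI}}]\label{TII}
Fix $\delta,B>0$, and let $K$ be sufficiently large in terms of them. Suppose $|\Phi|\le1$ and $\Phi(\varpi h)=\Phi(h)$ for every band prime $\varpi$. Let $H_1,H_2\ge x^\delta$ with $H_1H_2\asymp x$. Let $I\subset[H_1,2H_1]$ be an interval, and let $|\beta_v|\le1$ be supported on the $W$-rough integers in $[H_2,2H_2]$. Then
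\[\sum_{u\in I}\sum_v\Bigl(1_{u\text{ prime}}-\frac{1_{u\ W\text{-rough}}}{V(W)\log u}\Bigr)\beta_v\,\Phi(uv-1)\cW(uv-1)\ll xL^{-B}.\]
\end{theorem}

A sequence $\beta$ on $(H,2H]$ is \emph{Siegel--Walfisz} if, for all $B$ and $r$, its restriction to the integers prime to $r$ is equidistributed among the reduced classes to every modulus, with error $O_B(\tau(r)H\log^{-B}H)$. Here $\tau$ is the divisor function.

\begin{theorem}[{special case of \cite[Corollary 1.1]{FR}}]\label{TI}
Let $\alpha,\beta$ be bounded real sequences on $(H_1,2H_1]$ and $(H_2,2H_2]$. Suppose $\beta$ is Siegel--Walfisz and $\exp(L^{0.1})\le H_2\le x^{0.001}$. Then, for every $B$,
\[\sum_{d\le x^{0.51}}\Bigl|\sum_{\substack{x<uv\le2x\\ d\mid uv+1}}\alpha_u\beta_v-\frac1{\varphi(d)}\sum_{\substack{x<uv\le2x\\(uv,d)=1}}\alpha_u\beta_v\Bigr|\ll xL^{-B}.\]
\end{theorem}

\subsection{Shifted primes}

Fix $C>0$, and take $K\ge5$ large in terms of $C$. In this subsection, $k$ denotes a product of band primes. The products of one prime from each band have $\sum\cW(k)/k=1$ and $\log k\ll L^{0.2}$. So there is $k_0$ with $2L^{0.1}\le\log k_0\ll L^{0.2}$ such that
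\begin{equation}\label{Ek0}
\sum_{k_0<k\le1.8k_0}\cW(k)\gg k_0L^{-0.2}.
\end{equation}
Put $a_0=x/k_0$. Let $\mathcal N$ be the set of even integers in $(a_0,1.1a_0]$ with no band prime factor. Let $\cK$ be the set of squarefree $k$ with $1<k\le2k_0$; then $\sum_{k\in\cK}1/k\ll1$. Let $\cK_a$ be the set of $k\in\cK$ such that $k>k_0/2$, $k$ has at least $K$ prime factors, and $ka+1$ is prime.

\begin{lemma}\label{Lprimes}
For all but $a_0L^{-C}$ elements $a\in\mathcal N$, we have $\sum_{k\in\cK_a}1/k\gg L^{-1.2}$.
\end{lemma}

\begin{proof}
Give the integers $k$ with $x<ka\le2x$ the weights $\cW(k)$. Let $\mathcal B$ be the set of $a\in\mathcal N$ for which the $k$ with $ka+1$ prime carry less than a fraction $1/(3L)$ of the total weight. The $k$ which are not squarefree have reciprocal sum $O(\exp(-L^{0.1}))$. So by \eqref{Ek0}, the conclusion holds for $a\notin\mathcal B$. Suppose that $|\mathcal B|>a_0L^{-C}$.

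Let $\Phi$ be the indicator function of the integers $ka$ with $a\in\mathcal B$. Put $\phi(h)=\Phi(h)\cW(h)$ on $(x,2x]$, and $\phi(h)=0$ elsewhere. Then $\sum\phi(h)\gg xL^{-C-0.2}$. The sequence $\cW(k)$ is Siegel--Walfisz for $k\asymp k_0$. To see this, discard the $k$ which are not squarefree, factor out a prime of the first band, and apply the Siegel--Walfisz theorem to that prime. Hence Theorem \ref{TI} applies to $\phi$. Put
\[X=\frac1{V(W)}\sum_h\phi(h)\prod_{\varpi\le W,\ \varpi\nmid h}\Bigl(1-\frac1{\varpi-1}\Bigr)\ge\sum_h\phi(h).\]

Let $\delta$ be a small absolute constant and let $z=x^\delta$. Write $\approx$ and $\lesssim$ for relations which hold up to an error $X(O(\delta^{-1}e^{-0.009/\delta})+o(1))$. For $z$-rough $v\le3\sqrt x$ and $z'\in\{W,z\}$, let $\Sigma(v,z')$ be the sum of $\phi(h)$ over those $h$ for which $h+1$ is a $z'$-rough multiple of $v$. We estimate these sums by the fundamental lemma of the sieve \cite{FI} with level $x^{0.009}$, using Theorem \ref{TI} for the remainders. With $\gamma$ denoting Euler's constant, this gives
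\begin{align*}
L\,\Sigma(1,z)&\approx Xe^{-\gamma}\delta^{-1},\\
\sum_{z<\varpi\le\sqrt x}\Sigma(\varpi,z)\log\varpi&\lesssim Xe^{-\gamma}\delta^{-1}(\tfrac12-\delta),\\
\frac1{V(W)}\sum_{v>1}\Sigma(v,W)\lesssim X\sum_{v>1}\frac1v&\approx X\bigl(e^{-\gamma}\delta^{-1}(\tfrac12+\delta)-1\bigr).
\end{align*}
For the last step, note that $\sum_{v\ge1}1/v$ tends to $r\omega(r)$, where $r=1+1/(2\delta)$ and $\omega(r)=e^{-\gamma}+O(e^{-r})$ is Buchstab's function.

For squarefree $z$-rough $h+1$, write $\log(h+1)=\sum_{h+1=\varpi v}\log\varpi$; the other $z$-rough values are negligible. Sum this identity against $\phi$. The first line evaluates the left side, and the second bounds the part with $\varpi\le\sqrt x$.

Consider the part with $\varpi>\sqrt x$ and $v>1$, so that $z<v\le3\sqrt x$. Split $v$ into ranges of ratio $1+L^{-C-4}$. This separates the variables at a cost $O(xL^{-C-2})$. By partial summation and Theorem \ref{TII} with $B=2C+8$, we may then replace the weight $\log\varpi$ on primes by the weight $1/V(W)$ on $W$-rough integers. So the third line bounds this part.

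The remaining part has $v=1$. Subtracting, we obtain
\[\sum_{h+1\text{ prime}}\phi(h)\log(h+1)\ge X/2\]
if $\delta$ is small enough. This contradicts the definition of $\mathcal B$.
\end{proof}

\begin{lemma}\label{LM}
There is a squarefree product $M$ of band primes, with $\log M\ll L^{0.8}$, such that for all but $O(a_0L^{-C})$ elements $a\in\mathcal N$, some $k\in\cK_a$ divides $M$.
\end{lemma}

\begin{proof}
Let $\sigma(a)$ be the sum of $1/k$ over $k\in\cK$ with $ka+1$ prime. Fix $j$. For $k'\in\cK$ and distinct $k_1,\dots,k_j\in\cK$, the upper bound sieve shows that the numbers $k_ik'a+1$ are all prime for $O(a_0(L^{-1}\log L)^j)$ values of $a\le2a_0$. Tuples with a repetition have total reciprocal weight $O(\exp(-L^{0.1}))$. Thus $\sum_a\sigma(k'a)^j\ll a_0(L^{-1}\log L)^j$. By H\"older's inequality with $j$ large, all but $O(a_0L^{-C})$ values of $a$ satisfy
\begin{equation}\label{Esigma}
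\sum_{k'\in\cK}\sigma(k'a)^2/k'\le L^{-1.9}.
\end{equation}

Let $\theta=L^{0.6}$. Form $M'$ by including each band prime $\varpi$ independently with probability $\theta/\varpi$. Then $\E\log M'\ll L^{0.8}$. Suppose $a$ satisfies \eqref{Esigma} and the conclusion of Lemma \ref{Lprimes}. Let $Z_a$ be the sum of $\theta^{-\Omega(k)}$ over $k\in\cK_a$ dividing $M'$, where $\Omega$ counts prime factors. Then $\E Z_a=\sum_{\cK_a}1/k\gg L^{-1.2}$. Sorting pairs by their greatest common divisor $k'$, and treating $\Omega(k')\ge K$ trivially, we get
\[\mathrm{Var}\,Z_a\le\theta^{-1}\sum_{k'\in\cK}\sigma(k'a)^2/k'+O(\theta^{-K})\ll L^{-2.5}.\]
So $Z_a=0$ with probability $O(L^{-0.1})$. Take $M$ to be the least common multiple of $\lceil10C\rceil$ independent copies of $M'$, and apply Markov's inequality.
\end{proof}

\subsection{Products of shifted primes}

\begin{proposition}\label{Pvol}
Fix reduced residue classes for $P_1,\dots,P_s$ and a residue class of even integers for $a$. Let $k_0$ and $M$ be as above, with $C=2s$. If $g$ is large and $g^{0.999}\le y\le g$, then these classes contain primes $P_1,\dots,P_s=g^{\alpha_1/s},\dots,g^{\alpha_s/s}$ with $0.51\le\alpha_i\le0.53$, and an integer $a\in\mathcal N$, such that
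\[y<a\prod_{i=1}^s(P_i-1)\le y+g^{0.49}\]
and $ka+1$ is prime for some $k\mid M$ with $k\asymp k_0$.
\end{proposition}

\begin{proof}
Put $m_0=y/a_0$ and $\eta=g^{0.49}/m_0\ge g^{-0.031}$. Consider the tuples of primes in the given classes with $m_0/1.08<(P_i-1)^s\le m_0/1.02$. There are $\gg m_0L^{-s}$ of them. Write $m=\prod(P_i-1)$. We count pairs consisting of a tuple and an integer $a$ with $0<a-y/m\le\eta$. Any such pair has $a_0<a\le1.1a_0$ and $y<am\le y+g^{0.49}$.

First we show that, for $1\le j\le g^{0.04}$ and $d\ll g^{0.001}$,
\[\Sigma:=\sum_{\text{tuples}}e^{2\pi i\,jy/(dm)}\ll m_0g^{-0.06}.\]
Group the factors as $m=m_1m_2$, with $m_r\asymp H_r$ and $g^{0.129}\le H_2\le g^{0.131}$. Then $g^{0.387}\le H_1\le g^{0.392}$. Apply Cauchy--Schwarz in $m_1$. For $m_2\ne m_2'$, the resulting sum over all integers $m_1\asymp H_1$ has phase $\pm TH_1/m_1$ with $g^{0.34}\le T\le g^{0.521}$. By van der Corput's second derivative test, it is $\ll T^{1/2}+H_1T^{-1/2}\ll g^{0.261}$. Hence
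\[|\Sigma|^2\le g^{o(1)}\bigl(H_1^2H_2+H_1H_2^2g^{0.261}\bigr)\ll m_0^2g^{-0.12}.\]

By the Erd\H os--Tur\'an inequality, the number of pairs with $a$ in a given class modulo $d$ is $\eta/d$ times the number of tuples, with error $O(m_0g^{-0.04})$. Sieve out the band primes using the fundamental lemma with level $g^{0.001}$. This leaves $\gg g^{0.49}L^{-s}$ pairs with $a\in\mathcal N$ in the prescribed class.

For each $a$, the integer $m$ lies in an interval of length $g^{0.49}/a_0\ge g^{0.01}$. By Shiu's theorem \cite{Sh}, the $s$-fold divisor function has mean $O(L^{s-1})$ on such an interval. So $\gg a_0L^{1-2s}$ different values of $a$ occur. This exceeds the number of exceptions in Lemma \ref{LM}.
\end{proof}

\section{Curves of prescribed genus}\label{Sproof}

We now prove Theorem \ref{Tmain}. By Theorem \ref{Tih}, it suffices to find a quotient $\cY/E$ of genus exactly $g$.

\subsection{Choice of the level}

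By Lemma \ref{Llabel}, there is an integer $C_0$, depending only on $q$, which is divisible by $2h(d)h(d')$ for all labels $d,d'$ of $\emptyset$ and all admissible tuples. Fix a multiple $C_1$ of $f$ and of all the tags such that $\mu C_1\in C_0\Z$.

\paragraph{Digit primes.}
Apply Theorem \ref{Tsum}, choosing $\nu_1$ so that $10^{-4}\log g\le\nu_1\log x_1\le3\cdot10^{-4}\log g$. Put $\cS=\cS_1\cup\cS_2\cup\cS_3$ and $b=b_\cS$. Every set $G$ as in that theorem has $b_G\ge g^{0.00004}$. Put
\[A=10sC_0U\asymp(\log\log g)^2.\]

\paragraph{Candidate gates and $\lambda$.}
For a suitable $z_0\asymp A\log A$, choose $2^{2s+3}\cdot3A$ \emph{candidate} primes $\ell$ with
\[z_0\le\ell-1\le1.1z_0,\quad\ell\equiv5\bmod8,\quad\ell\equiv1\bmod f,\quad\ell\equiv2\bmod\tau_5,\quad(\tau_4/\ell)=-1.\]
For each of them, $|\PSL_2(\F_\ell)|=4o_\ell$ with $o_\ell$ prime to $2\tau_5$. Let $M$ be as in Proposition \ref{Pvol}. By Linnik's theorem there is a prime $\lambda=g^{o(1)}$ with $(\tau_5/\lambda)=-1$ and $\lambda\equiv1\bmod4f\tau_4M\prod o_\ell$, where the product is over all candidates.

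\paragraph{Ramified primes.}
Put
\[Z=4^{3A}\,|\PSL_2(\F_\lambda)|\prod_{\ell\in\cS}\ell b_\ell,\qquad y_0=\frac{2^{2A+1}(g-1)}{\mu Z},\qquad y_1=\frac{2^{A/2}z_0^{3A}\,b\lambda\sqrt{k_0y_0}}Z.\]
Then $g^{0.9993}\le y_0\le g^{0.9999}$ and $g^{0.498}\le y_1\le g^{0.51}$. Apply Proposition \ref{Pvol} with $y=y_0+y_1$ and the following classes. For $i\ge1$, the prime $P_i$ is a nonsquare modulo $t_i$ and is $1$ modulo the prime-to-$t_i$ part of $C_1$. The integer $a$ is $4$ modulo $24$ and is divisible by $f$ and by every tag.

Put $P_0=ka+1$ and $m=\prod_{i\ge1}(P_i-1)$, so that $C_1\mid m$. Since $k$ is prime to $6$, we have $P_0\equiv5\bmod24$. Hence $2$ and $3$ are nonsquares modulo $P_0$, and the tuple $P_0,\dots,P_s$ is admissible.

\paragraph{Labels and gates.}
For each of the $2s+1$ nonempty sets $J=\{1,\dots,j\}$ or $\{0,\dots,j\}$, choose one label $d$ as follows. Use $\epsilon_1,\epsilon_2,\epsilon_3$ to make $d$ a square at half or more of each $\cS_i$. Then use $\epsilon_5$ to make $\chi_\lambda(d)=-1$. Also take the labels $d_\emptyset$ and $d_\emptyset\tau_5$. They are squares at all digit primes, and we name them $d_+,d_-$ so that $\chi_\lambda(d_\pm)=\pm1$.

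By the pigeonhole principle, there are $3A$ candidates on which each of these $2s+3$ labels has constant symbol. Take them as the gates. Multiply by $\tau_4$ each label which is a nonsquare at the gates; this changes no symbol at $\cS$ or at $\lambda$. Finally, put $\kappa=k\prod_{\text{gates}}o_\ell$, an odd divisor of $\lambda-1$.

This completes the data of Section \ref{Saux}. In \eqref{EgY}, the factor $\kappa$ cancels both $k$ and the dependence on the choice of gates:
\[2^{-|\cS|}(2g_\cY-2)=\mu Zam.\]

\subsection{Choice of the group}

\begin{proof}[Proof of Theorem \ref{Tmain}]
By Proposition \ref{Pquot}, it suffices to show that
\[R=\frac{\mu Zam-2^{2A+1}(g-1)}\Pi=\frac{\mu Z(am-y_0)}\Pi\]
is positive and is a sum of at most $A$ terms.

The integer $\Pi$ is a product of distinct integers of size at most $1.1z_0$, and $z_0\asymp(\log\log g)^2\log\log\log g$. So if $C_q$ is large enough, $C_0\Pi$ divides $n!$ and hence $g-1$. Also $\Pi\mid Z$, since the $2$-part of $\Pi$ is $4^{3A}$ and its odd part divides $\lambda-1$. Since $\mu m\in C_0\Z$, it follows that $R\in C_0\Z$.

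Let $u_1\le\dots\le u_r$, with $r=2s+1$, be the values of $u(d)$ for the chosen labels of nonempty sets. Let $u'\le u''$ be the two values $u(d_\pm)$, and put $u_0=3u''\asymp\lambda$. Since $P_0\le P_1\cdots P_s$, Lemma \ref{Llabel} gives
\[1\le u_j/u_{j-1}\le g^{0.27/s}\quad(1\le j\le r),\qquad u_r=\lambda\sqrt{k_0y_0}\,L^{O(1)}.\]
Put $Y_j=C_0Ubu_j$ and $T_j=3^jY_j$. Since $am-y_0\asymp y_1$ and $z_0^{3A}\le\Pi\le(1.1z_0)^{3A}$, we have
\[1.06^AL^{-O(1)}\le R/Y_r\le2^{A/2}L^{O(1)}.\]
As $A\asymp(\log L)^2$, this gives $T_r\le R\le2^AY_r$.

\paragraph{Claim.}
Suppose $1\le j\le r$, $R_j\in C_0\Z$, and $T_j\le R_j\le2^AY_j$. Then we can subtract at most $3C_0U$ terms from $R_j$ to obtain $R_{j-1}\in C_0\Z$ with $T_{j-1}\le R_{j-1}\le2T_{j-1}$.

\medskip
To see this, let $d$ be the label with $u(d)=u_j$, and let $G$ be the set of digit primes at which $d$ is a square. Put $v=R_j-T_{j-1}\ge Y_j$. Choose $0\le i\le A$ with $2^iY_j\le v<2^{i+1}Y_j$. Let $t$ be the largest element of $b_G^{-1}\Z$ with $t\le Uv/(2^iY_j)$, so that $U\le t\le2U$. By Theorem \ref{Tsum}, the integer $2^iu_jbt$ is a sum of at most $3U$ terms. Subtract it $C_0$ times. The total subtracted falls short of $v$ by at most
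\[2^AY_j/b_G\le2^Ag^{0.27/s-0.00004}\,Y_{j-1}\le T_{j-1}.\]
This proves the claim.

Since $2T_j\le2^AY_j$ for large $g$, we can apply the claim for $j=r,\dots,1$. We are left with $R_0\in C_0\Z$ such that $3C_0Ubu''\le R_0\le6C_0Ubu''$.

The greatest common divisor of $(\lambda-1)/\kappa$ and $\lambda+1$ is $2$, so $\gcd(u',u'')$ divides $C_0$. Also $u''\le b$. We can therefore write $R_0=u'v'+u''v''$ with integers $v',v''$ and $Ub\le v'\le2Ub$. Then $Ub\le v''\le6C_0Ub$. Apply Theorem \ref{Tsum} with $G=\cS$ to $v'/b$ and to $v''/b$. This writes $R_0$ as a sum of at most $10C_0U$ terms.

In total we have used at most $(3r+10)C_0U\le A$ terms. By Proposition \ref{Pquot}, some quotient $\cY/E$ has genus $g$, and Theorem \ref{Tih} gives $N_q(g)\ge(\sqrt q-1)(g-1)$.
\end{proof}

\end{document}
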